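\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\mathbf p}
\newcommand{\y}{\mathbf y}
\newcommand{\M}{\mathbf M}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbf K}
\newcommand{\G}{\mathbf G}
\newcommand{\Gam}{\boldsymbol\Gamma}
\newcommand{\tp}{\mathsf T}

\begin{document}

\title{Ultimate Frequency Precision of Oscillators Based on Nonlinear High-Q Resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the least phase noise that any sustaining loop can obtain from a high quality factor resonator with Duffing nonlinearity and nonlinear damping, given its thermal noise, the input noise of the amplifier, and the largest allowed amplitude. Existing theory evaluates a chosen loop to first order in the noise. We prove a lower bound on the phase variance that holds for every causal loop, at every noise strength and averaging time, with an explicit correction for overshoot of the amplitude. At weak noise the bound is reached by a filter, a partly saturated amplifier and a phase shifter, whose settings we give. It follows that a saturated amplifier is never optimal for a Duffing resonator but can be tuned to within 3~dB of the limit, that no loop evades amplifier noise below a threshold amplitude, and that strong nonlinear damping sets a floor valid at all amplitudes. For linear damping we also find the limit at fixed mean power. It is reached by running in bursts, which can outperform all constant amplitude operation by an arbitrarily large factor.
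\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{locks}, frequency references and resonant sensors are commonly built by placing a high quality factor (Q) resonator in a feedback loop. Thermal noise in the resonator and electronic noise in the loop make the phase of the oscillation diffuse, and so limit the precision of the device.

In this paper we determine how small the diffusion can be made when the resonator is given and the design of the loop is left free.

The standard estimate for a linear resonator is due to Leeson \cite{Leeson}. Greywall, Yurke and coworkers discovered that the nonlinearity of a resonator can cancel the noise of a saturated amplifier \cite{Greywall,Yurke}. At strong drive this cancellation nearly coincides with the vanishing of amplitude-phase conversion \cite{Kenig12,Villanueva}, and part of it survives if the amplifier is unsaturated \cite{Kenig13}. Kenig and Cross \cite{KC} brought these ideas together in a general formula for the phase noise of a specified loop, to first order in the noise, including the noise that the amplifier mixes to the carrier. When both quadratures are noisy they find only partial quenching, and the best way to obtain it has to be worked out for each amplifier.

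Later work has analyzed frequency tracking loops for linear and Duffing resonators \cite{Demir21,Manzaneque}, exploited nonmonotonic frequency pulling \cite{Miller}, and removed amplitude-phase conversion by subtracting the frequency shift inferred from the measured amplitude \cite{Brown}. These studies also concern particular schemes. A limit that is independent of the signal processing is known for a linear resonator \cite{Wang}; see also \cite{NoisyDet} for cavities read by noisy detectors. To our knowledge no sharp limit has been given for a nonlinear resonator with noisy readout under arbitrary feedback. The difficulty is that a loop may have memory, modulate the amplitude, or hold the resonator in an unstable state, so that there need be no limit cycle to expand about.

We avoid the expansion by imitating a small change of the resonance frequency with a displacement of the unobserved resonator state. The use of Girsanov's theorem to bound estimation errors goes back to Bobrovsky and Zakai \cite{BZ}. Optimizing over hidden degrees of freedom is familiar from quantum metrology \cite{Escher}, the step from relative entropy to variance is a fluctuation-response inequality \cite{DS}, and we estimate the cost of the displacement with a storage function in the sense of Willems \cite{Willems}. What is new here is a displacement whose cost is bounded uniformly over all loops, and the fact that a simple oscillator meets the resulting bound.

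The next section defines the class of loops and the measure of precision. We then minimize the formula of Ref.~\cite{KC} over all amplifiers. Section~\ref{sec:limit} contains the main result, that no other loop improves on this minimum. We end with the consequences for known noise reduction strategies and a worked example. The longer derivations are in the appendices.

\section{Oscillators in the envelope formalism}

\subsection{Basic setup}

We use the resonator model and scalings of Ref.~\cite{KC}. With $\varepsilon=Q^{-1}$ the displacement is $q=\mathrm{Re}[A(T)e^{it}]$, where $T=\varepsilon t$ and $A=ae^{i\Phi}$. The envelope obeys
\begin{align}
dA&=[F(A)+i\theta A+u]\,dT+\sigma\,dW_1,\label{eom}\\
F(A)&=-\tfrac12A+\tfrac18(3i\alpha-\eta)|A|^2A.\nonumber
\end{align}
Here $u$ is the feedback drive, $\alpha$ is the Duffing coefficient, and $\eta\ge0$ is the nonlinear damping. We take $\alpha\ge0$, since complex conjugation reverses its sign. The parameter $\theta$ is a shift of the resonance frequency, applied from $T=0$, which we use to test the response of the oscillator.

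The electronics receive the signal together with the input noise of the amplifier,
\begin{equation}
dY=A\,dT+\rho\,dW_2.\label{obs}
\end{equation}
The real and imaginary parts of $W_1,W_2$ are four independent standard Wiener processes. For thermal noise $\sigma^2$ is the equilibrium mean square displacement of the linear resonator. A white input noise of spectral density $f_0$ gives $\rho^2=2\varepsilon f_0$. We assume $\sigma,\rho>0$ and write $R=\sigma^2/\rho^2$.

We identify complex numbers with vectors in the plane, and resolve vectors along the magnitude and phase directions at $A$. The symmetric part of the Jacobian $F'(A)$ is then $-\Gam(a)$, with
\begin{equation}
\Gam=\begin{pmatrix}\gamma_a&-\kappa/2\\-\kappa/2&\gamma\end{pmatrix}
=\tfrac12\mathbf I+a^2\G,\label{Gamma}
\end{equation}
\begin{equation}
\gamma=\tfrac12+\tfrac18\eta a^2,\quad
\gamma_a=\tfrac12+\tfrac38\eta a^2,\quad
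\kappa=\tfrac34\alpha a^2.\nonumber
\end{equation}
The constant matrix $\G$ is positive definite exactly when $\eta>\sqrt3\,\alpha$.

\subsection{Sustaining loop}
\label{sec:loop}

A \emph{loop} is any rule that determines $u(T)$ from the record $Y$ up to time $T$ and from a set of internal random variables $\zeta$. The pair $(A(0),\zeta)$ is independent of $W_1,W_2$, and its distribution does not depend on $\theta$. The variables $\zeta$ may include the record before $T=0$, noise generated in later stages, and input noise at frequencies far from the carrier. Since the loop can mix these with the signal in any way, cyclostationary feedback noise is allowed. So are phase-locked loops, delay lines, digital filters and pulsed drives.

We make three technical assumptions: the drive is bounded, $A(0)$ has finite moments of all orders, and the closed-loop equations determine the statistics of the motion uniquely. The bound on the drive does not enter the results. Because $\eta\ge0$, all moments of $A(T)$ are then bounded on finite time intervals.

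\subsection{Phase noise}

The output of the oscillator is its phase advance $\Theta$ over $0\le T\le\tau$. This may be any function of $\zeta$ and of $Y$ on that interval, so post-processing is permitted. We suppose that $\langle\Theta\rangle_\theta$ is differentiable and $\langle\Theta^2\rangle_\theta$ is finite and continuous at $\theta=0$. Let $V$ be the variance of $\Theta$ at $\theta=0$, and define
\begin{equation}
\chi=\frac1\tau\left.\frac{d\langle\Theta\rangle_\theta}{d\theta}\right|_{\theta=0},
\qquad \D=\frac{V}{\chi^2\tau}.\label{Ddef}
\end{equation}
The factor $\chi$, assumed nonzero, measures how closely the output follows the resonator. Dividing by it is necessary, because a loop could otherwise ignore the resonator and report an ideal clock of its own.

The broadband loops of Ref.~\cite{KC} have $\chi=1$, since $\theta$ is removed by passing to a rotating frame. For them $\D$ is the usual phase diffusion constant, $V=\D\tau$, and the phase noise spectrum is $\D/\varepsilon\Omega^2$ at small scaled offset $\Omega$.

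\section{Optimizing the operating point}
\label{sec:opt}

\subsection{Phase noise of the conventional loop}

In this section the loop is an amplifier with gain function $g(a)$ followed by a phase shift $\Delta$, so that $u=\tfrac12g(a)e^{i(\Phi+\Delta)}$, and the noise is weak. A limit cycle of amplitude $a$ requires $g\cos\Delta=2\gamma a$. Its frequency is $\Omega_0=\tfrac38\alpha a^2+\delta$, with $\delta=\gamma\tan\Delta$. We describe the saturation by the slope $s=ag'/g$, which is 1 for a linear amplifier and 0 for a saturated one.

In the frame rotating at $\Omega_0$ the Jacobians of the resonator and of the drive are
\begin{equation}
\J=\begin{pmatrix}-\gamma_a&\delta\\ \kappa-\delta&-\gamma\end{pmatrix},\quad
\K=\begin{pmatrix}s\gamma&-\delta\\ s\delta&\gamma\end{pmatrix}.
\end{equation}
The cycle is stable if $s\gamma<\gamma_a$. The phase sensitivity vector \cite{DMR,KC} is $\p/a$, where $\p=(m,1)$ satisfies $\p^\tp(\J+\K)=0$, that is,
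\begin{equation}
m=\frac{\kappa-(1-s)\delta}{\gamma_a-s\gamma}.\label{m}
\end{equation}
Input noise near the carrier reaches the resonator through $\K$. For thermal noise and filtered white input noise the formula of Ref.~\cite{KC} therefore reads
\begin{align}
a^2\D&=\sigma^2|\p|^2+\rho^2|\K^\tp\p|^2\nonumber\\
&=\sigma^2|\p|^2+\rho^2|\J^\tp\p|^2.\label{DKC}
\end{align}
Noise mixed from other harmonics, and independent internal sources, add nonnegative terms.

\subsection{Best operating point at a given amplitude}

The second form of Eq.~(\ref{DKC}) involves the amplifier only through $m$ and $\delta$. Define
\begin{equation}
w(m)=\p^\tp\Gam\p=\gamma_am^2-\kappa m+\gamma.
\end{equation}
Since $\p^\tp\J\p=-w$, the Cauchy--Schwarz inequality gives $|\J^\tp\p|^2\ge w^2/|\p|^2$. Hence $\D\ge N(a)/a^2$, where
\begin{equation}
N(a)=\min_m\left[\sigma^2(1+m^2)+\rho^2\frac{w(m)^2}{1+m^2}\right].\label{N}
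\end{equation}
We show in Appendix~\ref{app:opt} that the minimizer is the unique solution of
\begin{equation}
z=\frac{w(m)}{1+m^2},\qquad m=\frac{\kappa z}{R+z(2\gamma_a-z)}\label{stat}
\end{equation}
with $0<z\le\gamma$, and that $0\le m\le1$. If $\kappa>0$, then $m>0$ and $z<\gamma$.

For $\kappa>0$ the value $N(a)/a^2$ is obtained with the settings
\begin{equation}
\delta=\frac{\gamma-z}{m},\qquad s=\frac{zm}{\gamma m+\delta}.\label{design}
\end{equation}
To check this, note that $\K^\tp\p=(s\gamma m+s\delta,\gamma-\delta m)=z\p$. The second component of $\J^\tp\p$ is $\delta m-\gamma=-z$, and $\p^\tp\J\p=-z|\p|^2$ then fixes the first. Thus
\begin{equation}
\J^\tp\p=-z\p,\qquad \K^\tp\p=z\p.\label{eig}
\end{equation}
So $\p/a$ is the phase sensitivity vector, and Eq.~(\ref{DKC}) equals $N(a)$. Equation (\ref{design}) gives $0<s<1$, so the cycle is stable. For $\kappa=0$ we have $m=0$ and $z=\gamma$, and Eq.~(\ref{eig}) holds with $\delta=0$ and any $s<1$.

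At the optimum, then, the phase sensitivity vector is a left eigenvector of the open-loop Jacobian. Operation at a turning point of the response curve \cite{Greywall,Kenig12} is the case $z=0$. Thermal noise always moves the optimum to $z>0$.

\subsection{Best amplitude}

Suppose that amplitudes up to $a_m$ are allowed. If $\eta>\sqrt3\,\alpha$, define
\begin{align}
a_c^2&=\frac{4(\eta^2+\alpha^2)\sqrt{1+4R}}{\eta(\eta^2-3\alpha^2)},\label{ac}\\
\D_c&=\rho^2\left(1+\sqrt{1+4R}\right)\frac{\eta^2-3\alpha^2}{8\eta},\label{Dc}
\end{align}
and otherwise set $a_c=\infty$. Appendix~\ref{app:opt} shows that the best amplitude and the corresponding diffusion are
\begin{equation}
a_*=\min(a_m,a_c),\qquad \D_*=N(a_*)/a_*^2,\label{Dstar}
\end{equation}
with $\D_*=\D_c$ when $a_m\ge a_c$.

That derivation yields an inequality which we need below. Introduce the matrix
\begin{equation}
\M(a,z)=(\sigma^2-\rho^2z^2)\mathbf I+2\rho^2z\,\Gam(a),\label{M}
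\end{equation}
and let $z_*$ be the solution of Eq.~(\ref{stat}) at $a_*$. For all $a\le a_m$ and all vectors $\y=(y_1,y_2)$,
\begin{align}
\y^\tp\M(a,z_*)\y&\ge\D_*a^2y_2^2,\label{key1}\\
\y^\tp\M(a,z_*)\y&\ge N(a_m)y_2^2\qquad\text{if }\eta=0.\label{key2}
\end{align}

\section{Limit for arbitrary feedback}
\label{sec:limit}

\subsection{The bound}

Gaussian noise makes it impossible to keep $|A|\le a_m$ with certainty, so we measure the overshoot by
\begin{align}
\E&=\frac C\sigma\left[\,\overline{(|A|^2-a_m^2)_+^2}\,\right]^{1/2},\label{E}\\
C&=\frac1{2a_m}+\frac{3a_m}{8}\sqrt{\frac{\eta^2+9\alpha^2}{R}}.\nonumber
\end{align}
Here $(\cdot)_+$ is the positive part, and the bar is the average over the noise and over $0\le T\le\tau$ at $\theta=0$. Our main result is the following.

\emph{For all positive $\sigma,\rho,\tau$ and $a_m$, every loop of \S\ref{sec:loop} and every output $\Theta$ satisfy}
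\begin{equation}
\D^{-1/2}\le\D_*^{-1/2}+\E.\label{main}
\end{equation}
\emph{If $\eta=0$ they also satisfy}
\begin{equation}
\D^{-1/2}\le\left[\,\overline{|A|^2}/N(a_m)\right]^{1/2}+\E.\label{main2}
\end{equation}

These inequalities involve no expansion in the noise. To see the size of the correction, let $\sigma,\rho\to0$ at fixed $R$. Then $C$ and $\D_*/\sigma^2$ are constant, and $\E\D_*^{1/2}$ is a constant times the rms overshoot of $|A|^2$. For any family of loops whose overshoot vanishes with the noise, Eq.~(\ref{main}) gives $\liminf\D/\D_*\ge1$.

\subsection{Derivation}

Let $x(T)$ be any displacement that depends only on the past of the motion, starts from $x(0)=0$, and is bounded together with its derivative $\dot x=dx/dT$. We prove in Appendix~\ref{app:response} that
\begin{equation}
\frac1{\D}\le\overline{\frac{|x|^2}{\rho^2}+\frac{|F'(A)x+iA-\dot x|^2}{\sigma^2}}.\label{response}
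\end{equation}
The idea is that $A+\theta x$ can be read as the motion of a resonator shifted in frequency by $\theta$, provided that both noises are slightly biased. The two terms are the costs of the two biases. The drive does not appear, because the record, and hence the drive, is the same in both readings. The choice $x=0$ gives the thermal limit $\D\ge\sigma^2/\overline{|A|^2}$.

To do better, let $\tilde A$ be $A$ clipped to the disk of radius $a_m$. It has the phase of $A$ and magnitude $\tilde a=\min(|A|,a_m)$. We choose $x$ to solve
\begin{equation}
\dot x=F'(\tilde A)x-kx+i\tilde A,\qquad k=R/z_*.\label{x}
\end{equation}
Only the symmetric part of $F'$ affects the length of $x$,
\begin{equation}
\tfrac12\frac{d|x|^2}{dT}=-x^\tp[\Gam(\tilde a)+k\mathbf I]x+\tilde ax_2.\label{length}
\end{equation}
The components refer to the instantaneous directions at $A$ (any directions if $A=0$), but the left side does not depend on them. Equation (\ref{length}) therefore holds however rapidly the loop moves $A$.

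By Eq.~(\ref{key1}) the matrix $\M(\tilde a,z_*)$ is positive semidefinite. This says that the eigenvalues of $\Gam+k\mathbf I$ are at least $(k+z_*)/2\ge\sqrt R$. Equation (\ref{length}) then gives
\begin{equation}
|x|\le a_m/\sqrt R,\label{xbound}
\end{equation}
and $\dot x$ is bounded as well.

Now put $\y=x/\rho^2z_*$. Combining Eqs.~(\ref{M}) and (\ref{length}),
\begin{multline}
\frac{|x|^2}{\rho^2}+\frac{k^2|x|^2}{\sigma^2}+\frac{d}{dT}\frac{|x|^2}{\rho^2z_*}\\
=2\tilde ay_2-\y^\tp\M(\tilde a,z_*)\y.\label{storage}
\end{multline}
By Eq.~(\ref{key1}) the right side is at most $2\tilde ay_2-\D_*\tilde a^2y_2^2\le1/\D_*$. Since $x(0)=0$, the total derivative has a nonnegative integral, and so
\begin{equation}
\overline{|x|^2/\rho^2+k^2|x|^2/\sigma^2}\le1/\D_*.\label{cost}
\end{equation}

It remains to account for the clipping. Equation (\ref{x}) gives $F'(A)x+iA-\dot x=kx+e$, where
\begin{equation}
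e=[F'(A)-F'(\tilde A)]x+i(A-\tilde A).
\end{equation}
The cubic part of $F'(A)x$ is $\tfrac18(3i\alpha-\eta)(2|A|^2x+A^2x^*)$. The matrix in brackets thus has norm at most $\tfrac38\sqrt{\eta^2+9\alpha^2}\,(|A|^2-a_m^2)_+$. Also $|A-\tilde A|\le(|A|^2-a_m^2)_+/2a_m$. With Eq.~(\ref{xbound}) we obtain
\begin{equation}
|e|\le C(|A|^2-a_m^2)_+.
\end{equation}
The square root of the right side of Eq.~(\ref{response}) is the rms norm of $(x/\rho,kx/\sigma)+(0,e/\sigma)$. The triangle inequality and Eq.~(\ref{cost}) now give Eq.~(\ref{main}).

For $\eta=0$, Eq.~(\ref{key2}) bounds the right side of Eq.~(\ref{storage}) by $\tilde a^2/N(a_m)\le|A|^2/N(a_m)$. The same steps then give Eq.~(\ref{main2}).

\subsection{Reaching the bound}
\label{sec:reach}

The filtered noise assumed in Eq.~(\ref{DKC}) is realized by a loop of \S\ref{sec:loop} with a bandpass filter ahead of the amplifier,
\begin{equation}
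dZ=(i\Omega_0-B)Z\,dT+B\,dY,\quad
u=\frac{g(|Z|)Z}{2|Z|}e^{i\Delta}.\label{filter}
\end{equation}
Its output is the phase advance of $Z$. Appendix~\ref{app:filter} shows that with the settings (\ref{design}) at amplitude $a_*$ this loop is stable for every bandwidth $B>0$, and has $\D=\D_*$ to leading order in the noise at long times. Its overshoot is $O(\sigma)$. Thus \emph{$\D_*$ is the least phase diffusion of any loop at weak noise}. The bound is exact, whereas its attainment is established at leading order, the order at which the formula of Ref.~\cite{KC} applies.

\section{Strategies for reducing the phase noise}

\subsection{Linear resonator}

For $\alpha=\eta=0$ we have $N=\sigma^2+\rho^2/4$. Letting $a_m\to\infty$ in Eq.~(\ref{main2}) makes $\E$ vanish, leaving
\begin{equation}
\D\ge\frac{\sigma^2+\rho^2/4}{\overline{|A|^2}}.
\end{equation}
The Leeson value is therefore an exact lower bound for all feedback and all noise strengths.

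\subsection{Evading amplifier noise}

The polynomial $w(m)$ has a real root $m_0$ exactly when
\begin{equation}
\kappa^2\ge4\gamma\gamma_a.\label{threshold}
\end{equation}
In that case $\sigma^2\le N\le\sigma^2(1+m_0^2)$, however large $\rho$ is. Equation (\ref{threshold}) is also the condition that $\det\J=0$ for some $\delta$, so that a driven response curve has a turning point at this amplitude. For $\eta=0$ it reads $a^2\ge4/3\alpha$. The smaller root $m_0=\kappa-\sqrt{\kappa^2-1}$ then tends to zero at large amplitude, and $N\to\sigma^2$.

If Eq.~(\ref{threshold}) fails at $a_m$, then $\Gam$ is positive definite at all allowed amplitudes. Writing $\lambda$ for its smaller eigenvalue at $a_*$, we have $\D_*\ge(\sigma^2+\rho^2\lambda^2)/a_*^2$. The condition under which the scheme of Refs.~\cite{Greywall,Kenig12} works is thus necessary for \emph{any} loop to evade the amplifier noise.

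\subsection{Strong nonlinear damping}

For $\eta>\sqrt3\,\alpha$ the driven resonator is never bistable \cite{LC}. Here we may let $a_m\to\infty$ in Eq.~(\ref{main}) with $\D_*=\D_c$ fixed. We have $C=O(a_m)$ and $\overline{|A|^6}<\infty$, so $\E\to0$ and
\begin{equation}
\D\ge\D_c.\label{floor}
\end{equation}
This floor holds exactly, for every loop, with no restriction on the amplitude. It is reached at weak noise at the amplitude $a_c$.

For comparison, the best linear amplifier in Ref.~\cite{KC} gives $\D=\rho^2(\eta^2+9\alpha^2)/4\eta$ when input noise dominates. In the same limit $\D_c=\rho^2(\eta^2-3\alpha^2)/4\eta$. At the value $\eta=3\alpha$ selected there, the optimum is lower by a factor of three.

\subsection{Saturated amplifier}

For $s=0$, Eq.~(\ref{m}) gives $\delta=\kappa-\gamma_am$, so that $\K^\tp\p=(0,w)$. The best phase shift yields $a^2\D=N_{\rm sat}$, with
\begin{equation}
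N_{\rm sat}=\min_m\left[\sigma^2(1+m^2)+\rho^2w(m)^2\right].
\end{equation}
For $\kappa>0$ the minimizer in Eq.~(\ref{N}) is unique and has $0<m\le1$ and $w>0$. Comparing the two expressions gives
\begin{equation}
N<N_{\rm sat}\le2N.
\end{equation}
Full saturation is never optimal, but at the best phase shift it is within 3~dB of every possible loop.

The factor 2 cannot be reduced. For $\eta=0$ and $\kappa<1$, $w$ has a positive minimum at $m=\kappa$. Using this $m$ in Eq.~(\ref{N}) shows that $\lim_{R\to0}N_{\rm sat}/N\ge1+\kappa^2$, which tends to 2 as $\kappa\to1$.

\subsection{Amplitude correction}

Brown et al.\ \cite{Brown} drive at $\Delta=0$ and subtract the Duffing shift computed from the measured amplitude. This removes the converted thermal noise, but adds the error of the amplitude measurement multiplied by $\kappa/a$. The result is the second form of Eq.~(\ref{DKC}) with $m=\delta=0$,
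\begin{equation}
a^2\D=\sigma^2+\rho^2(\gamma^2+\kappa^2).
\end{equation}
The method is nearly optimal when $\rho^2(\gamma^2+\kappa^2)\ll\sigma^2$, as it is for a very quiet readout. At larger amplitudes it gives $\D\propto a^2$, whereas for $\eta=0$ the optimum continues to fall as $a^{-2}$.

\subsection{Operation in bursts}

For $\eta=0$ the dissipated power is proportional to $\overline{|A|^2}$. Suppose that this is limited to $\nu a_m^2$, with $\nu<1$. Run the loop of \S\ref{sec:reach} at amplitude $a_m$ for a time $\nu\tau$, then turn off the drive and stop counting phase. For long $\tau$ both $V$ and $\chi$ are multiplied by $\nu$, so that
\begin{equation}
\D=N(a_m)/\nu a_m^2.
\end{equation}
This meets the bound (\ref{main2}), and so bursts are optimal under the combined limits on amplitude and power.

A loop that holds a constant amplitude at the same power can do no better than $N(\sqrt\nu\,a_m)/\nu a_m^2$. The ratio of the two results approaches
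\begin{equation}
1+\rho^2/4\sigma^2
\end{equation}
when $\alpha\nu a_m^2\ll1\ll\alpha a_m^2$. It is arbitrarily large if amplifier noise dominates. The resonator keeps no time between bursts, so this gain applies to sensors read against a reference clock, and not to a clock standing alone.

\section{Phenomenological amplifier model}

The optimum needs no unusual components. Take the gain function $g(a)=g_s\tanh(g_la/g_s)$ used in Ref.~\cite{KC}, and put $v=g_la_*/g_s$. Then
\begin{equation}
s=\frac{2v}{\sinh2v},\qquad g_s\tanh v=2a_*\sqrt{\gamma^2+\delta^2}.
\end{equation}
The first relation has one solution $v>0$ for each $0<s<1$. The second then fixes $g_s$, and hence $g_l$.

As an example take $\eta=0$, $\kappa=1$ and $R=0.11$. Equations (\ref{stat}) are solved by $m=\tfrac12$ and $z=\tfrac1{10}$, giving $\tan\Delta=\tfrac85$ and $s=\tfrac1{21}$. The formulas above give the following values at equal amplitude.
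\begin{center}
\begin{tabular}{lc}
\hline
Scheme & $a^2\D/\rho^2$\\
\hline
Amplitude correction, $\Delta=0$ & 1.36\\
Saturated amplifier, $\Delta=0$ & 0.80\\
Linear resonator (Leeson) & 0.36\\
Saturated amplifier, evasion point $w=0$ & 0.22\\
Saturated amplifier, best $\Delta$ & $\simeq0.153$\\
Optimum over all loops & 0.15\\
\hline
\end{tabular}
\end{center}
In this example a well tuned saturated amplifier is already within about 2\% of the limit, and Eq.~(\ref{main}) shows that more elaborate electronics cannot gain more than that.

Our results are statements about Eqs.~(\ref{eom}) and (\ref{obs}), and so hold to leading order in $Q^{-1}$. They do not cover parametric pumping or coupling to other modes, which change $\Gam$. Fluctuations of the resonance frequency itself enter in the same way as $\theta$. No loop that follows the resonator can remove them \cite{Roukes}, and they must be added to the limit found here.

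\appendices
\numberwithin{equation}{section}

\section{Properties of the optimum}
\label{app:opt}

\subsection{Fixed amplitude}

Write $z(m)=w(m)/(1+m^2)$. The function minimized in Eq.~(\ref{N}) is
\begin{equation}
h(m)=(1+m^2)[\sigma^2+\rho^2z(m)^2].
\end{equation}
It grows without bound with $|m|$, so it has a minimizer $m$. Put $z=z(m)$. The condition $h'(m)=0$ is
\begin{equation}
m[\sigma^2+\rho^2z(2\gamma_a-z)]=\rho^2\kappa z.\label{hprime}
\end{equation}
From $h(m)\le h(0)$ we get $|z|\le\gamma$, strictly if $m\ne0$. If $z<0$, then $w$ has a root between $0$ and $m$, at which $h$ is smaller. If $z=0$, Eq.~(\ref{hprime}) gives $m=0$, which contradicts $z(0)=\gamma$. Hence $0<z\le\gamma\le\gamma_a$. The bracket in Eq.~(\ref{hprime}) is therefore positive, which gives Eq.~(\ref{stat}) and $m\ge0$, with $m>0$ if $\kappa>0$.

Suppose that $m>1$. Then
\begin{equation}
z(m)-z(1/m)=(\gamma_a-\gamma)\frac{m^2-1}{m^2+1}\ge0.
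\end{equation}
Since $z(0)\ge z$, the value $z$ is also taken at a point of $[0,1/m]$, where $h$ is smaller. Thus $m\le1$.

Now let $(m,z)$ be any solution of Eq.~(\ref{stat}) with $M_{11}(a,z)>0$. This entry is the bracket in Eq.~(\ref{hprime}), so it is positive whenever $0<z\le\gamma$. Equation (\ref{hprime}) says that the first component of $\M\p$ vanishes, and $\p^\tp\M\p=h(m)$. Therefore
\begin{equation}
\y^\tp\M(a,z)\y=M_{11}(y_1-my_2)^2+h(m)y_2^2.\label{square}
\end{equation}
On the other hand, for any $\p'=(m',1)$ and any real $z'$,
\begin{equation}
h(m')-\p'^\tp\M(a,z')\p'=\rho^2|\p'|^2[z(m')-z']^2\ge0.\label{dual}
\end{equation}
Taking $z'=z$ and using Eq.~(\ref{square}), we find $h(m')>h(m)$ for $m'\ne m$. So the solution is the unique minimizer, $h(m)=N(a)$, and $\M(a,z)$ is positive definite.

\subsection{Dependence on the amplitude}

By Eq.~(\ref{Gamma}),
\begin{align}
\M(a,z)&=n(z)\mathbf I+2\rho^2za^2\G,\label{affine}\\
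n(z)&=\sigma^2+\rho^2z(1-z).\nonumber
\end{align}
For positive $z$ we have $n(z)\ge0$ exactly when $z\le z_c=\tfrac12(1+\sqrt{1+4R})$. We first show that $n(z_*)\ge0$.

If $\eta\le\sqrt3\,\alpha$, some $\y\ne0$ has $\y^\tp\G\y\le0$. Since $\M(a_*,z_*)$ is positive definite, $n(z_*)>0$.

If $\eta>\sqrt3\,\alpha$, put $m_c=\alpha/\eta$ and $\p_c=(m_c,1)$. Then $\G\p_c=(0,(\eta^2-3\alpha^2)/8\eta)$. As $\G$ is positive definite and $n(z_c)=0$, we have at every amplitude
\begin{equation}
\y^\tp\M(a,z_c)\y\ge\D_ca^2y_2^2,\label{homog}
\end{equation}
with equality for $\y=\p_c$. By Eq.~(\ref{dual}), $N(a)\ge\D_ca^2$. Moreover
\begin{equation}
z(m_c)=\frac12+a^2\frac{\eta(\eta^2-3\alpha^2)}{8(\eta^2+\alpha^2)},
\end{equation}
which equals $z_c$ at $a=a_c$. At that amplitude $(m_c,z_c)$ solves Eq.~(\ref{stat}) with $M_{11}>0$. So it is the optimum, and $N(a_c)=\D_ca_c^2$.

For $a_*<a_c$ we have $z(m_c)<z_c$, and Eq.~(\ref{dual}) shows that $\p_c^\tp\M(a_*,z)\p_c$ decreases strictly with $z$ for $z\ge z_c$. If $z_*>z_c$, Eq.~(\ref{square}) would give
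\begin{equation}
N(a_*)\le\p_c^\tp\M(a_*,z_*)\p_c<\D_ca_*^2,
\end{equation}
a contradiction. Thus $n(z_*)\ge0$ in all cases.

For $a\le a_*$ put $b=a^2/a_*^2$. Equation (\ref{affine}) gives
\begin{equation}
\M(a,z_*)=b\,\M(a_*,z_*)+(1-b)n(z_*)\mathbf I.\label{interp}
\end{equation}
With Eq.~(\ref{square}) and $n(z_*)\ge0$ this proves Eq.~(\ref{key1}) for $a\le a_*$. Amplitudes between $a_*$ and $a_m$ occur only if $a_*=a_c$, and are covered by Eq.~(\ref{homog}).

For $\eta=0$ we have $a_*=a_m$ and $n(z_*)=M_{22}(a_m,z_*)\ge N(a_m)$. Equation (\ref{interp}) then gives Eq.~(\ref{key2}).

Finally, Eqs.~(\ref{key1}) and (\ref{dual}) give $N(a)/a^2\ge\D_*$ for all $a\le a_m$, which confirms Eq.~(\ref{Dstar}).

\section{Derivation of the response inequality}
\label{app:response}

Let $P$ be the probability measure of the closed loop at $\theta=0$, with $A(0)$ and $\zeta$ regarded as known at $T=0$. Denote the right side of Eq.~(\ref{response}) by $I$. For small $\theta$ put $\hat A=A+\theta x$, and define
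\begin{equation}
\sigma\beta_1=F(\hat A)-F(A)+i\theta\hat A-\theta\dot x,\quad
\rho\beta_2=\theta x.
\end{equation}
The equations of motion under $P$ can be rewritten identically as
\begin{align}
d\hat A&=[F(\hat A)+i\theta\hat A+u]\,dT+\sigma(dW_1-\beta_1dT),\nonumber\\
dY&=\hat A\,dT+\rho(dW_2-\beta_2dT).\label{shifted}
\end{align}
Define
\begin{equation}
L=\exp\sum_{j=1,2}\int_0^\tau\left(\beta_j\cdot dW_j-\tfrac12|\beta_j|^2dT\right).
\end{equation}
Girsanov's theorem \cite[\S3.5]{KS} states that if $\langle L\rangle_P=1$, then under the measure $P'=LP$ the processes $W_j-\int\beta_jdT$ are independent Wiener processes on $[0,\tau]$. They are independent of the data at $T=0$, whose distribution is unchanged.

To verify that $\langle L\rangle_P=1$, stop the integrals at the first time $T_n$ at which $|A|\ge n$, or at $\tau$ if that is earlier. The stopped integrands are bounded, so they define probability measures $P'_n$. Under $P'_n$, Eq.~(\ref{shifted}) and It\^o's formula show that the drift of $|\hat A|^2$ up to $T_n$ is at most
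\begin{equation}
-|\hat A|^2+2|u||\hat A|+2\sigma^2\le\sup|u|^2+2\sigma^2.
\end{equation}
The mean of $|\hat A(T_n)|^2$ under $P_n'$ is thus bounded independently of $n$. Since $x$ is bounded, it follows that $P'_n(T_n<\tau)\to0$. Hence $1\ge\langle L\rangle_P\ge P'_n(T_n=\tau)\to1$.

Under $P'$, the variables $(\hat A,Y,\zeta)$ therefore solve Eqs.~(\ref{eom}) and (\ref{obs}) with frequency shift $\theta$, the same initial distribution and the same feedback rule. By uniqueness, $\Theta$ has under $P'$ its true distribution at shift $\theta$.

The quantity $\sigma\beta_1$ is a polynomial in $\theta$ with leading term $\theta[F'(A)x+iA-\dot x]$. Its coefficients are bounded by a constant times $1+|A|^2$. The moments of $A$ are finite, so the stochastic integrals have zero mean under $P$, and
\begin{equation}
\langle\ln L\rangle_P=-\tfrac12\theta^2\tau I+O(\theta^3).\label{KL}
\end{equation}

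Fix a real number $\mu$, and put $\xi=-\mu\theta(\Theta-\langle\Theta\rangle_P)$ and $\varphi=1+\xi+\tfrac12\xi^2>0$. Jensen's inequality gives
\begin{equation}
\langle\ln\varphi\rangle_P+\langle\ln L\rangle_P\le\ln\langle\varphi\rangle_{P'}\le\langle\varphi\rangle_{P'}-1.\label{Jensen}
\end{equation}
The function $(\ln\varphi-\xi)/\xi^2$ is bounded and tends to zero with $\xi$. Since $\langle\xi\rangle_P=0$, dominated convergence gives $\langle\ln\varphi\rangle_P=o(\theta^2)$. By our assumptions on the first two moments of $\Theta$,
\begin{equation}
\langle\varphi\rangle_{P'}-1=\theta^2\left(-\mu\chi\tau+\tfrac12\mu^2V\right)+o(\theta^2).
\end{equation}
Dividing Eq.~(\ref{Jensen}) by $\theta^2$ and letting $\theta\to0$, we find $2\mu\chi\tau-\mu^2V\le\tau I$ for every $\mu$. Maximizing over $\mu$ gives $\chi^2\tau/V\le I$, which is Eq.~(\ref{response}).

\section{Phase noise of the filtered loop}
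\label{app:filter}

Start the loop (\ref{filter}) on its limit cycle, $A=Z=a_*$. We take the phase detector to be switched off smoothly near $Z=0$, so that $\Theta$ has finite moments. This does not affect the expansion about the cycle. At fixed $\tau$, the leading term of the weak noise expansion \cite[Ch.~2]{FW} is the linearized motion. In the rotating frame the deviations $X_1$ of $A$ and $X_2$ of $Z$ obey
\begin{align}
dX_1&=(\J X_1+\K X_2+i\theta a_*)\,dT+\sigma\,dW_1,\nonumber\\
dX_2&=B(X_1-X_2)\,dT+B\rho\,dW_2.
\end{align}

By Eq.~(\ref{eig}), both $\J$ and $\K$ preserve the line perpendicular to $\p$, so the system is block triangular. The components $\p\cdot X_1,\p\cdot X_2$ form one block, with eigenvalues $0$ and $-(z+B)$. On the perpendicular line $\J$ and $\K$ act as numbers $j_\perp,k_\perp$. Taking traces,
\begin{equation}
j_\perp=z-\gamma-\gamma_a<0,\quad j_\perp+k_\perp=s\gamma-\gamma_a<0.
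\end{equation}
The second block has trace $j_\perp-B<0$ and determinant $-B(j_\perp+k_\perp)>0$. All modes except the phase mode therefore decay, for every $B>0$.

The neutral coordinate $\psi=\p\cdot(X_1+zX_2/B)$ satisfies
\begin{equation}
d\psi=\theta a_*\,dT+\sigma\,\p\cdot dW_1+\rho z\,\p\cdot dW_2.
\end{equation}
A common phase shift $\phi$ of $A$ and $Z$ changes $\psi$ by $a_*\phi(1+z/B)$. The decaying modes contribute only bounded amounts to the response and variance of $\Theta$. As $\tau\to\infty$ we thus obtain
\begin{equation}
\chi=\frac1{1+z/B},\qquad
\frac V\tau=\chi^2\frac{|\p|^2(\sigma^2+\rho^2z^2)}{a_*^2}.
\end{equation}
Hence $\D=N(a_*)/a_*^2=\D_*$ for every $B$, and a wide filter gives $\chi\to1$. The amplitude fluctuations belong to the decaying modes and are $O(\sigma)$ at fixed $R$, so that $\E\D_*^{1/2}=O(\sigma)$.

\end{document}
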